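# A short proof that a nonzero Euler totient implies w-cyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palcoux proved that if an irreducible subfactor planar algebra has nonzero Euler totient, then some minimal 2-box projection generates the identity biprojection. We prove this using only a one-paragraph lemma of linear algebra and the recursion that defines the Möbius function.

## 1. The theorem

Let $\mathcal P$ be an irreducible subfactor planar algebra. We use only the facts about $\mathcal P$ that are needed to state the theorem.

The 2-box space $\mathcal P_{2,+}$ is a finite-dimensional C\*-algebra with a faithful trace $\operatorname{tr}$. Its *biprojections* are the Jones projections of the intermediate subfactors [Bi]. Under the usual order on projections they form a finite lattice $L$ [Wa], with least element $e_1$ and greatest element $\mathrm{id}$.

The biprojection $\langle u\rangle$ *generated* by a projection $u$ is the smallest biprojection above $u$ (see [Li, Lemma 4.14] and [P1, Definition 3.4]). Thus, for $b\in L$,

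$$
b\ge u\iff b\ge\langle u\rangle. \tag{1}
$$

The Möbius function $\mu$ of $L$ is defined by

$$
\sum_{b\in L,\ a\le b\le d}\mu(b,d)=\begin{cases}1&\text{if } a=d,\\ 0&\text{if } a\ne d,\end{cases}\qquad (a,d\in L). \tag{2}
$$

Put $|b:a|=\operatorname{tr}(b)/\operatorname{tr}(a)$. The *Euler totient* of $\mathcal P$ is

$$
\varphi(\mathcal P)=\sum_{b\in L}\mu(b,\mathrm{id})\,|b:e_1|.
$$

**Theorem** (Palcoux [P1, Theorems 1.1 and 5.1]). *If $\varphi(\mathcal P)\neq0$, then $\mathcal P$ is w-cyclic. That is, there is a minimal projection $u\in\mathcal P_{2,+}$ with $\langle u\rangle=\mathrm{id}$.*

## 2. Previous work and what is new

Hall [Ha] showed that $\sum_{H\le G}\mu(H,G)|H|$ counts the elements that generate a finite group $G$. This gives the theorem for $R\subseteq R\rtimes G$. Balodi and Palcoux [BP, Theorem 3.10] proved a dual statement for Boolean intervals of finite groups, by cancelling terms in pairs.

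The only proof of the general theorem that I know is Palcoux's [P1]. In related later work, Ghosh and Palcoux [GP] formulate an analogue for Frobenius algebras. Gelaki [Ge] counts simple generators of fusion categories by Möbius inversion. There, as for Hall, the candidate generators form a finite set, whereas a noncommutative $\mathcal P_{2,+}$ has a continuum of minimal projections.

The proof in [P1] has three stages.

1. The crosscut theorem turns the Möbius sum into an alternating sum over sets of coatoms of $L$.
2. For each minimal central projection $p$, the Boolean lattice of these sets is decomposed according to which coatoms lie above $p$. Since meets are compatible with multiplication by $p$, the contribution of $p$ factorizes, and it vanishes unless $\langle p\rangle=\mathrm{id}$.
3. A theorem from an earlier paper [P2, Theorem 4.13] replaces a generating minimal central projection by a generating minimal projection. Its proof chooses a vector outside finitely many proper subspaces.

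One can shorten stages 1 and 2 by quoting Weisner's identity [We] in place of the crosscut theorem. That still leaves a lattice-theoretic cancellation followed by stage 3.

**What is new here** is a proof with no cancellation step. The choice of a vector outside finitely many proper subspaces, which stage 3 needs anyway, proves the whole theorem if it is made after collecting equal terms. The proof uses no coatoms, meets or Boolean lattices, no theorem about Möbius functions, and no lemma from [P1] or [P2].

The use of (2) to detect generators is Hall's idea. The lemma below is a form of the folklore fact that indicator functions of distinct subspaces over an infinite field are linearly independent. Compare the treatment of subspace arrangements by valuations in [ER].

## 3. The proof

**Lemma.** *Let $S$ be a finite set of projections in a finite-dimensional C\*-algebra $A$, and let $c\colon S\to\mathbb C$. If $\sum_{b\in S}c(b)\,b\neq0$, then there is a minimal projection $u\in A$ with*

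$$
\sum_{b\in S,\ b\ge u}c(b)\neq0 .
$$

*Proof.* Write $A$ as a direct sum of full matrix algebras, and choose a summand $\operatorname{End}(V)$ in which $\sum c(b)\,b$ has a nonzero component. After collecting equal terms, this component is

$$
\sum_{W}c_W P_W,\qquad c_W=\sum_{b\in S,\ bV=W}c(b),
$$

where $P_W$ is the orthogonal projection onto the subspace $W\subseteq V$.

Among the finitely many $W$ with $c_W\ne0$, let $U$ be one of largest dimension. Then $U\neq0$, and each of the others meets $U$ in a proper subspace of $U$. So some nonzero $v\in U$ lies in none of the others. (Explicitly, take a basis $v_0,\dots,v_k$ of $U$ and put $v=v_0+tv_1+\dots+t^kv_k$. A nonzero linear form on $U$ kills $v$ for at most $k$ values of $t$, so all but finitely many $t\in\mathbb C$ work.)

The projection $u=P_{\mathbb Cv}\in\operatorname{End}(V)$ is minimal in $A$, and $b\ge u$ if and only if $v\in bV$. Hence

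$$
\sum_{b\in S,\ b\ge u}c(b)=\sum_{W\ni v}c_W=c_U\ne0. \qquad\blacksquare
$$

*Proof of the Theorem.* The element $\sum_{b\in L}\mu(b,\mathrm{id})\,b$ is nonzero, since its trace is $\operatorname{tr}(e_1)\,\varphi(\mathcal P)$. By the Lemma and (1), there is a minimal projection $u$ with

$$
0\ne\sum_{b\in L,\ b\ge u}\mu(b,\mathrm{id})=\sum_{b\in L,\ b\ge\langle u\rangle}\mu(b,\mathrm{id}).
$$

By (2), $\langle u\rangle=\mathrm{id}$. $\blacksquare$

In [P1], w-cyclicity is also formulated with a minimal *central* projection. That form follows at once, because the central support of $u$ is a minimal central projection above $u$.

## 4. Complements

Nothing in this section is needed for the proof above.

Since the Lemma allows arbitrary projections and coefficients, it also gives two applications in [P1] directly. The first is obtained there by passing to intermediate planar algebras and transporting projections back.

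**Corollary 1.** *Let $a\le d$ in $L$. If $\sum_{a\le b\le d}\mu(b,d)\,|b:a|\ne0$, then $a\vee\langle u\rangle=d$ for some minimal projection $u\in\mathcal P_{2,+}$.*

*Proof.* The element $\sum_{a\le b\le d}\mu(b,d)\,b$ has nonzero trace. The Lemma gives a minimal projection $u$ with $\sum_{a\vee\langle u\rangle\le b\le d}\mu(b,d)\neq0$. Now apply (2). $\blacksquare$

Applying this along a chain from $e_1$ to $\mathrm{id}$ gives the bound on the number of generators in [P1, Theorem 7.5]. The application to finite groups needs no subfactors at all.

**Corollary 2.** *Let $H\le G$ be finite groups with $\sum_{H\le K\le G}\mu(H,K)\,|G:K|\neq0$, where $\mu$ is the Möbius function of the subgroup lattice. Then $H$ is the stabilizer of a vector in an irreducible complex representation of $G$. If $H=1$, this representation is faithful.*

*Proof.* The projection $e_K=|K|^{-1}\sum_{k\in K}k\in\mathbb CG$ has trace $|G:K|$ in the regular representation. So $\sum_{H\le K\le G}\mu(H,K)\,e_K\ne0$, and the Lemma applies. The resulting $u$ is the projection onto a line $\mathbb Cv$ in an irreducible representation, and $e_K\ge u$ if and only if $K$ lies in the stabilizer $G_v$. Thus $\sum_{H\le K\le G_v}\mu(H,K)\ne0$. The Möbius recursion in the second variable forces $G_v=H$. $\blacksquare$

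Finally, viewing minimal projections as lines shows what the totient measures. Write $\mathcal P_{2,+}=\bigoplus_i\operatorname{End}(V_i)$. The minimal projections of the $i$-th summand form the projective space $\mathbb P(V_i)$. Let $w_i$ be the common value of $\operatorname{tr}(u)/\operatorname{tr}(e_1)$ on them, and put

$$
X_i(a)=\{u\in\mathbb P(V_i):\langle u\rangle=a\}\qquad(a\in L).
$$

Let $\chi$ be the Euler characteristic with compact supports. We use two standard facts (see [Fu, §4.5]): $\chi$ is additive over finite partitions of a complex variety into locally closed subvarieties, and $\chi(\mathbb P(W))=\dim W$.

**Proposition 3.** $\displaystyle\varphi(\mathcal P)=\sum_i w_i\,\chi\big(X_i(\mathrm{id})\big)$.

*Proof.* By (1), $X_i(a)=\mathbb P(aV_i)\setminus\bigcup_{a'<a}\mathbb P(a'V_i)$, which is locally closed. The sets $X_i(a)$ with $a\le b$ partition $\mathbb P(bV_i)$. Hence

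$$
|b:e_1|=\sum_i w_i\dim (bV_i)=\sum_{a\le b}\sum_i w_i\,\chi\big(X_i(a)\big).
$$

Multiply by $\mu(b,\mathrm{id})$, sum over $b\in L$, and apply (2). $\blacksquare$

For $R\subseteq R\rtimes G$, each $\mathbb P(V_i)$ is a point and $w_i=1$, so this is Hall's formula. It also shows how the converse of the Theorem can fail, as it does in [P1, §7]: a nonempty variety, such as a projective line with two points removed, can have Euler characteristic zero.
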